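\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\CC}{\mathbb C}\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}\newcommand{\LL}{\mathbb L}\newcommand{\MM}{\mathbb M}
\newcommand{\cL}{\mathcal L}\newcommand{\cD}{\mathcal D}\newcommand{\cX}{\mathcal X}
\newcommand{\cV}{\mathcal V}\newcommand{\cP}{\mathcal P}
\newcommand{\dd}{{\rm d}}\newcommand{\ol}{\overline}\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\wt}{wt}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ch}{Ch}\DeclareMathOperator{\im}{Im}
\newtheorem{Defi}{Definition}[section]
\newtheorem{Prop}[Defi]{Proposition}
\newtheorem{Lemma}[Defi]{Lemma}
\newtheorem{Cor}[Defi]{Corollary}
\newtheorem{Thm}[Defi]{Theorem}
\newtheorem{exa}[Defi]{Example}
\newtheorem{Not}[Defi]{Notation}
\newenvironment{pf}[1][Proof]{\par{\bf #1:}}{\hspace*{\fill}$\Box$\par\medskip}

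\begin{document}
\title{A converse to the Bouw--M\"oller construction of Teichm\"uller curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For each triangle group $\Delta(m,n,\infty)$, Bouw and M\"oller constructed a Teichm\"uller curve whose affine group is commensurable to it and whose cohomology splits into pieces of rank two. We prove a converse. A Teichm\"uller curve with such a splitting and with a Galois conjugate Lyapunov exponent at least $39/40$ comes from their construction. Nothing is assumed about the Fuchsian group, the genus or the stratum. For all but finitely many $(m,n)$, this classifies the split Teichm\"uller curves with group commensurable to $\Delta(m,n,\infty)$. It also gives a gap in the Lyapunov spectrum, uniform in the genus, for all algebraically primitive Teichm\"uller curves other than Veech's.
\end{abstract}
\maketitle

\section*{Introduction}

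Let $(X,\omega)$ be a Veech surface and let $C$ be the Teichm\"uller curve it generates. Extending work of Veech (\cite{Ve89}) and Ward (\cite{Wa98}), Bouw and M\"oller (\cite{BM10}) constructed Teichm\"uller curves $C(m,n)$, for $m,n\geq2$ and $mn\geq6$, whose projective affine groups are commensurable to the triangle groups $\Delta(m,n,\infty)$. By work of Hooper (\cite{Ho13}) and Wright (\cite{Wr13}), the non-arithmetic ones are primitive. For $m<n$ their group is $\Delta(m,n,\infty)$ itself, unless $m$ and $n$ are both even, in which case it has index two. Hooper showed that some of the missing triangle groups are not affine groups, and asked about the others (\cite{Ho13}, Question~3).

In this paper we complement this existence theorem by a classification. The curves $C(m,n)$ have two special features. The first is that the local system $H^1(X,\Sigma;\CC)$, where $\Sigma$ is the set of zeros of $\omega$, is a sum of pieces of rank at most two. We call a Teichm\"uller curve {\em split} if this holds up to a summand whose Lyapunov exponents are at most $2/3$. Every algebraically primitive Teichm\"uller curve is split.

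The second feature concerns the Galois conjugates of the uniformizing local system $\LL_1$. We call the Lyapunov exponents of the conjugates other than $\LL_1$ the {\em conjugate exponents}. The largest conjugate exponent of $C(m,n)$ tends to $1$ as $\max(m,n)\to\infty$. These two features characterize the family.

\medskip
{\bf Theorem \ref{main}:} {\em Suppose that $(X,\omega)$ generates a split Teichm\"uller curve with a conjugate exponent at least $39/40$. Then $(X,\omega)$ is a translation cover of a surface generating one of the curves $C(m,n)$.}
\medskip

That the affine group is commensurable to a triangle group is part of the conclusion. Bouw and M\"oller asked whether their method extends to other Fuchsian groups. In this range of exponents, no construction that produces a split curve can do so. For triangle groups the hypothesis on the exponent almost always holds.

\medskip
{\bf Corollary \ref{triangle}:} {\em For all but finitely many pairs $3\leq m<n<\infty$, the curve $C(m,n)$ is the only primitive split Teichm\"uller curve with group commensurable to $\Delta(m,n,\infty)$. For these pairs, $\Delta(m,n,\infty)$ is the projective affine group of a split Teichm\"uller curve if and only if $m$ and $n$ are not both even.}
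\medskip

{\bf Corollary \ref{algprim}:} {\em An algebraically primitive Teichm\"uller curve of genus $g\geq2$ that is not one of Veech's regular polygon curves has $\lambda_2<39/40$.}
\medskip

The closest earlier results we know concern special strata. Yu and Zuo (\cite{YZ13}, \cite{YZ12}) bound or compute exponents in terms of the orders of the zeros of $\omega$. Lee (\cite{Lee26a}, \cite{Lee26b}) classified algebraically primitive curves in the hyperelliptic components, for $g\geq5$ in the minimal one. Chebyshev relations between eigenforms appear in \cite{Lee26a}, at a cusp, where they are derived from the Weierstrass filtration and the Galois action.

Our results fall short of a complete classification in two ways. We cannot remove the hypothesis that the curve is split, so Hooper's question is answered only for split curves and up to finitely many pairs. Moreover, we have not determined the optimal constant. It cannot be lowered to $4/7$, which is a conjugate exponent of the algebraically primitive $E_8$-curve with group $\Delta(15,\infty,\infty)$ (\cite{Le04}).

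We now describe the proof. In \S\ref{products} we show that normalized ratios of eigenforms multiply with constant coefficients. In \S\ref{zeros} we show that they degenerate to Chebyshev polynomials at each zero of the Kodaira--Spencer map. The tool is a formal Schiffer variation. In \S\ref{coordinate} we compare the different zeros and find a global Chebyshev coordinate. As a function of this coordinate, $\omega$ satisfies a wave equation. Solving it near a cusp (\S\ref{cusp}) gives the equation of the family.

\section{Teichm\"uller curves}\label{setup}

Let $(X,\omega)$ be a Veech surface of area one and genus at least two, with set of zeros $\Sigma$. Put $e_p=1+{\rm ord}_p\,\omega$ and $N=\sum_{P\in\Sigma}e_P$. Write $\omega=\dd x+i\,\dd y$. The Teichm\"uller disc consists of the surfaces $(X_\tau,\omega_\tau)$ with $\omega_\tau=\dd x+\tau\,\dd y$ and $\tau\in\HH$. We put $z=x+\tau y$. The {\em chart at $p$} is normalized by $x(p)=y(p)=0$. In this chart, $(z^{1/e_p},\tau)$ are holomorphic coordinates on the family. The {\em exponents} of a function at $p$ are the exponents of $z$ in its expansion. Differentiation with respect to $\tau$ at a fixed point of $X$ is the operator
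\[ \nabla=\partial_\tau+y\,\partial_z. \]

We replace the Teichm\"uller curve by a finite unramified cover $C=\HH/\Gamma$ over which there is a family $f:\cX\to C$ with stable model $\ol f:\ol\cX\to\ol C$. We may suppose that the zeros define sections $\Sigma_P$. These are disjoint, they avoid the nodes, and $\omega$ generates the dualizing sheaf away from them (see e.g.\ \cite{CM12}). Let $\cL_1$ be the line bundle on $\ol C$ spanned by $\omega$. By adjunction, the conormal bundle $\mathcal N_P$ of $\Sigma_P$ satisfies $\mathcal N_P^{\,e_P}\cong\cL_1$. {\em All degrees on $\ol C$ are normalized so that $\deg\cL_1=1$.}

\begin{Defi}
The Teichm\"uller curve is {\em split} if, over some finite unramified cover, $H^1(X,\Sigma;\CC)$ is a direct sum of local systems of rank two and of a local system whose Lyapunov exponents are at most $2/3$.
\end{Defi}

\begin{exa}\label{examples}{\rm
For an algebraically primitive curve, $H^1(X,\CC)$ is the sum of the conjugates of $\LL_1$ (\cite{Mo06a}), and differences of zeros are torsion (\cite{Mo06b}). Hence such a curve is split. The fibers over $C(m,n)$ are generically quotients of abelian covers of the line branched at four points, and $\Sigma$ lies over these points (\cite{BM10}, \S5). The nontrivial eigenspaces in the relative cohomology of such a cover have rank two. Hence $C(m,n)$ is split.}
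\end{exa}

From now on $C$ is split. We use Deligne's theorems that $R^1f_*\CC$ is semisimple, and that its irreducible summands have determinant of finite order and carry compatible variations of Hodge structures (VHS); see \cite{De71}, \S4.2 and \cite{De87}, Proposition~1.13. A rank two summand of $H^1(X,\Sigma;\CC)$ with a positive exponent is therefore irreducible and embeds into $R^1f_*\CC$. After a finite cover its monodromy lies in ${\rm SU}(1,1)\cong{\rm SL}_2(\RR)$. We obtain an orthogonal decomposition of VHS
\[ R^1f_*\RR=\bigoplus_a\LL_a\oplus\MM. \]
Here $\MM$ has exponents at most $2/3$. Each $\LL_a$ has rank two, has exponent $\lambda_a>2/3$, and lifts to a subsystem of $H^1(X,\Sigma;\RR)$. Its $(1,0)$-part $\cL_a$ has degree $\lambda_a$ (\cite{BM10}, Theorem~8.2 and Proposition~8.5). We call $\delta_a=1-\lambda_a$ the {\em defect}.

Choose a symplectic basis $A_a,B_a$ of $\LL_a$, and let $\omega_a(\tau)$ be the holomorphic form with class $A_a+\varphi_a(\tau)B_a$, where $\varphi_a:\HH\to\HH$. Put $g_a=\omega_a/\omega_\tau$. The Kodaira--Spencer map of $\LL_a$ is a section $\kappa_a$ of $(\cL_1\otimes\cL_a^{-1})^2$, represented by $\varphi_a'$. Its divisor $D_a$ has degree $2\delta_a$. It avoids the cusps at which $\LL_a$ has infinite monodromy (\cite{BM10}, Proposition~2.2). In particular, $D_a\subset C$ if $\LL_a$ is a conjugate of $\LL_1$.

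The argument for (a) below is that of \cite{YZ13}, and (c) is a case of a uniqueness theorem for conformal metrics (compare \cite{He62}).

\begin{Lemma}\label{basic}
\begin{itemize}
\item[(a)] The exponents of $g_a$ at $P\in\Sigma$ are at least $-\delta_a$. In particular, $\delta_a=0$ only for $a=1$.
\item[(b)] The class of $\omega_a$ in $H^1(X,\Sigma;\CC)$ lies in the lift of $\LL_a$.
\item[(c)] If $D_a=D_b\subset C$, then $\varphi_a$ and $\varphi_b$ differ by an automorphism of $\HH$.
\end{itemize}
\end{Lemma}
\begin{pf}
Suppose that $\omega_a$ vanishes to order $j-1$ along $\Sigma_P$. Its leading coefficient is a nonzero map $\cL_a\to\mathcal N_P^{\,j}$, so $j/e_P\geq\lambda_a$. If $\delta_a=0$, then $g_a$ has no poles and is constant on the fibers. This proves (a).

The difference between the relative class of $\omega_a$ and the lift of its absolute class is a map from $\cL_a$ to a trivial bundle. It grows at most logarithmically at the cusps, so it extends to $\ol C$. It vanishes since $\deg\cL_a>0$. This proves (b).

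Put $h_a=|\varphi_a'|/\im\varphi_a$. The function $\log(h_a/h_b)$ is smooth on $C$ and tends to zero at the cusps. Its Laplacian is $h_a^2-h_b^2$, so it vanishes by the maximum principle. This proves (c).
\end{pf}

\begin{Not}{\rm
We put $t_a=g_a/\sqrt{\varphi_a'}$, so that $t_1=1$. These are meromorphic functions on the pullback of $\cX$ to a fixed branched cover of $C$. A linear combination of $t_a$'s with one and the same divisor $D\subset C$ is an {\em eigenfunction}. It has {\em defect} $\frac12\deg D$, and {\em level} $1+{\rm mult}_cD$ at $c\in C$. By Lemma~\ref{basic}(c) we may suppose that $\varphi_a=\varphi$ only depends on $D$. We write $S=S_D=\frac12\{\varphi,\tau\}$ for half the Schwarzian derivative.

We let $\cD_d$ be the complex span of the eigenfunctions of defect at most $d$. It is graded by the level at $c$, and $\pi^c_k$ denotes the projection to level $k$.}
\end{Not}

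\section{Products of eigenforms}\label{products}

Write $I(h)=\int_Xh\,\dd x\,\dd y$. We have
\[ \int_X\omega_a(\tau)\wedge\omega_b(\tau')=(\tau'-\tau)\,I\big(g_a(\tau)g_b(\tau')\big). \]
Letting $\tau'\to\tau$, we find the usual formula for the Kodaira--Spencer map (\cite{Fo02}) in the form
\begin{equation}\label{orth}
I(t_a^2)=1,\qquad I(t_at_b)=0\quad(a\neq b).
\end{equation}
In the same way $I(t_ah)=0$ if $h\omega_\tau$ is a holomorphic form in $\MM$.

Let $t$ be an eigenfunction or any one of the $t_a$, with defect $d$. Let $F=\int t\omega_\tau$ be the primitive vanishing at a fixed zero. By Lemma~\ref{basic}(b), its periods relative to $\Sigma$ are linear combinations of $\varphi'^{-1/2}$ and $\varphi\varphi'^{-1/2}$. These are annihilated by $\partial_\tau^2+S$. Hence
\[ G=\nabla^2F+SF \]
is single-valued on $X$, and $G=O(|z|^{1-d})$ at $\Sigma$. From $\nabla^2F=F_{\tau\tau}+2yt_\tau+y^2t_z$ we get
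\begin{equation}\label{dbar}
\partial_{\bar z}G=\frac{2}{\bar\tau-\tau}\,\nabla t,\qquad
Q:=(\nabla t)^2-t_zG=t_\tau^2-t_z(F_{\tau\tau}+SF).
\end{equation}
Thus $Q$ is a meromorphic function on $X_\tau$. Its poles lie in $\Sigma$, with exponents at least $-2d$.

\begin{Prop}\label{algebra}
If $d+d'<1/3$, then $\cD_d\,\cD_{d'}\subset\cD_{d+d'}$. A product of elements of levels $k$ and $k'$ at $c$ only has components of levels $j\equiv k+k'-1\bmod2$ with $|k-k'|<j<k+k'$.
\end{Prop}
\begin{pf}
For any $a,b$, the form $\omega_a\omega_b/\omega$ is holomorphic by Lemma~\ref{basic}(a). It defines a map
\[ \cL_a\otimes\cL_b\otimes\cL_1^{-1}\to\ol f_*\omega_{\ol\cX/\ol C}. \]
By \eqref{orth}, its component in $\cL_e$ is $n_{abe}\sqrt{\kappa_a\kappa_b/\kappa_e}$, where $n_{abe}=I(t_at_bt_e)$. By \eqref{dbar} and Stokes' theorem, $I(\nabla t_a\cdot t_bt_e)=0$; the boundary terms at $\Sigma$ vanish because $\delta_a+\delta_b+\delta_e<2$. Hence $n_{abe}$ is independent of $\tau$. If it is nonzero, the divisor $D_a+D_b-D_e$ is effective and even, and the same holds after permuting $a,b,e$. This gives the conditions on the levels, the defect and the support of $D_e$.

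It remains to see that the component in $\MM$ vanishes if $\delta_a+\delta_b<1/3$. The source then has degree greater than $2/3$. By the main theorem of \cite{EKMZ18}, a line subbundle of the Deligne extension of $\MM$ has degree at most the top Lyapunov exponent of $\MM$.
\end{pf}

\begin{Prop}\label{diffusion}
Let $t$ be an eigenfunction of defect $d$, and let $h$ be a polynomial with $d\deg h<1/3$. Write $h(t)=\sum_Dh_D$ as a sum of eigenfunctions. Then
\[ Q\,h''(t)-S\,t\,h'(t)=-\sum_DS_Dh_D. \]
\end{Prop}
\begin{pf}
On $X$ we have $\nabla^2(h(t)\omega_\tau)=\nabla^2h(t)\,\omega_\tau+2\nabla h(t)\,\dd y$ and $\dd G=(\nabla^2t+St)\omega_\tau+2\nabla t\,\dd y$. Therefore
\[ \nabla^2\big(h(t)\omega_\tau\big)-\dd\big(h'(t)G\big)=\big(Qh''(t)-Sth'(t)\big)\omega_\tau. \]
The left side is cohomologous to $-\sum S_Dh_D\omega_\tau$. Cohomologous holomorphic forms are equal.
\end{pf}

\section{Zeros of the Kodaira--Spencer map}\label{zeros}

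In \S\S\ref{zeros}--\ref{cusp}, we let $t=t_a$ be the eigenfunction of a conjugate $\LL_a\neq\LL_1$ with defect $\delta\leq1/40$. Its divisor is nonzero. We fix a point $c$ in its support. The Chebyshev polynomials are normalized by $U_{k-1}(2\cos\vt)=\sin k\vt/\sin\vt$.

\begin{Prop}\label{restriction}
There are finitely many linear maps $r_p:\cD_{8\delta}\to\CC[T]$, indexed by a set $Z_c$, with the following properties.
\begin{itemize}
\item[(a)] We have $r_p(1)=1$, and $r_p(ff')=r_p(f)r_p(f')$ for $f\in\cD_d$, $f'\in\cD_{d'}$ with $d+d'\leq8\delta$.
\item[(b)] If $f$ has level $k$ at $c$, then $r_p(f)\in\CC\,U_{k-1}$. Moreover, $r_p(t)\neq0$.
\item[(c)] If $r_p(f)=0$ for all $p\in Z_c$, then $f=0$.
\end{itemize}
\end{Prop}

The proof takes the rest of this section. Let $\tau_0\in\HH$ lie over $c$, and put $s=\tau-\tau_0$ and $w=x+\tau_0y$. For a nonzero eigenfunction $f$ we write
\[ g=\sqrt{\varphi'}\,f=\sum_{i\geq0}g_i(z)s^i,\qquad\Phi=\int g\,\omega_\tau, \]
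where $\Phi$ vanishes at a fixed zero. If $f$ has defect $d$, put $\mu_p=-d$ for $p\in\Sigma$ and $\mu_p=0$ otherwise. The function $g_0$ is nonzero, and its leading exponents $a_p\geq\mu_p$ satisfy
\begin{equation}\label{count}
\sum_pe_p(a_p-\mu_p)=dN.
\end{equation}

First take $f=t$. Since $\varphi'(\tau_0)=0$, the function $\nabla\Phi|_{s=0}$ is single-valued and vanishes on $\Sigma$. Put
\[ \zeta=y-\frac{\nabla\Phi}{g}\Big|_{s=0}=-\frac{\Phi_s}{g}\Big|_{s=0}. \]
Then $\dd\zeta$ is a differential of the second kind on $X_{\tau_0}$ which is cohomologous to $\dd y$. In the chart at $p$, let $rw^{1-\gamma}$ be the leading term of $\zeta$. We call $p$ {\em special} if $p\notin\Sigma$ and $\gamma\geq2$, or if $p\in\Sigma$ and $\gamma>0$. We put $\gamma_p=\gamma$ at special points and $\gamma_p=0$ elsewhere. Special points exist, since a nonzero real class is not holomorphic. The definition of $\zeta$ gives $\gamma_p\leq a_p+\delta$ on $\Sigma$, and $\gamma_p\leq a_p+1\leq 2a_p$ at the other special points. By \eqref{count},
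\begin{equation}\label{M}
0<M:=\sum_pe_p\gamma_p\leq2\delta N.
\end{equation}
At a special point we give $z^\beta s^i$ and $w^\beta s^i$ the {\em weight} $\beta+i\gamma$. The least weight occurring in a series $h$ is $\wt(h)$, and the terms of that weight make up its {\em initial form}.

\begin{Lemma}\label{local}
Let $f\neq0$ be an eigenfunction of defect $d\leq11\delta$ and level $k\geq2$ at $c$. Let $p$ be special, and let $\mu\in\{0,-d\}$ be a lower bound for the exponents of $f$ at $p$. If $\wt(f)<\mu+\gamma/2$, then $\gamma=2$, $\wt(f)=0$, and the initial form of $f$ is a multiple of $U_{k-1}(z/\sqrt{rs})$.
\end{Lemma}
\begin{pf}
We make the formal substitution $z=w+s\zeta(w)$ and denote it by a hat. It does not depend on the chart, because $\zeta-y$ is single-valued. Hence $\hat\Phi$ has the same periods as $\Phi$. Put $\tilde\varphi=\varphi-\varphi(\tau_0)$, which has order $k$ in $s$, and write
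\[ \hat\Phi=\Phi_0+\tilde\varphi\,\Psi+\sum_{i\neq0,k}s^iE_i. \]
The relative periods of $\Phi$ are combinations of $1$ and $\tilde\varphi$. Therefore $E_i$ is a meromorphic function on $X_{\tau_0}$. Its exponents are at least $1-d-i\gamma_p$ on $\Sigma$, and at least $-i\gamma_p$ elsewhere. So $E_i=0$ if $iM<(1-d)N$. Let $J$ be the least integer with $JM\geq(1-d)N$. Differentiating and applying Lagrange inversion, we obtain
\begin{equation}\label{lagrange}
\hat\Phi\equiv\Phi_0+\tilde\varphi\Psi,\qquad
g\equiv\sum_{i\geq0}\frac{(-s)^i}{i!}\,\partial_z^i\Big(\zeta^i\,(g_0+\tilde\varphi\Psi')\Big)\pmod{s^J}.
\end{equation}

Put $j=\min(k,J)$, $a=a_p$, $n_i=a-i\gamma$ and $b_i=\binom{n_i+i}{i}$. We note two consequences of \eqref{lagrange}.
\begin{itemize}
\item[(i)] If $1\leq i<j$ and $n_i<\mu$, then $n_i\in\{-1,\dots,-i\}$. Indeed, the coefficient of $s^iz^{n_i}$ in $g$ vanishes, and it is a nonzero multiple of $b_i$.
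\item[(ii)] If $\gamma=1$, then $a-\mu\geq j-1$. Indeed, $p\in\Sigma$, and the initial form of $\Phi-\Phi(p)$ modulo $s^j$ is a multiple of $(z-rs)^{a+1}$. All exponents of $z$ in it must be at least $1+\mu>0$.
\end{itemize}

We claim that $a-\mu\geq(j-2)\gamma/2$ at every special point. Otherwise $j\geq3$, and (i) applies to $i=j-2$ and $i=j-1$. Then $\gamma$ is an integer and $a\geq(j-1)(\gamma-1)$. This is a contradiction for $\gamma\geq2$, and (ii) excludes $\gamma=1$. Summing over $p$ and using \eqref{count}, we find $(j-2)M\leq2dN$. Since $3d+6\delta\leq39\delta<1$, it follows from \eqref{M} that
\[ (j+1)M\leq(2d+6\delta)N<(1-d)N. \]
Hence $j=k$ and $J\geq k+2$.

Now we use the hypothesis, which says that $\wt(g)<\mu+k\gamma/2$. Terms divisible by $s^J$ have larger weight. So the initial form $Az^\alpha+Bs^kz^{\alpha-k\gamma}$ of $g_0+\tilde\varphi\Psi'$ has weight $\alpha<\mu+k\gamma/2$. The monomials $s^iz^{\alpha-i\gamma}$ with $i\geq k/2$ therefore do not occur in $g$. For $i=k$ this shows that $A\neq0$, $\alpha=a$ and $B=-A(-r)^kb_k$. For $i=k+1$ it then gives
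\begin{equation}\label{bk}
b_{k+1}=(n_{k+1}+1)\,b_k.
\end{equation}
Moreover, $n_{k-1}\in\{-1,\dots,1-k\}$ by (i), and $\gamma\neq1$ by (ii). For $k=2,3$ we divide \eqref{bk} by $n_{k+1}+1<0$ and obtain
\[
\begin{array}{ll}
(1-\gamma)(2-\gamma)=0&\text{if }k=2,\\
(1-\gamma)(2\gamma^2-4\gamma+3)=0&\text{if }k=3,\ n_2=-1,\\
\gamma(1-\gamma)(2-\gamma)=0&\text{if }k=3,\ n_2=-2.
\end{array}
\]
If $k\geq4$, then (i) also applies to $i=k-2$, so $\gamma$ is an integer. The inequality $(k-1)(\gamma-1)\leq a<k\gamma/2$ gives $\gamma<3$. Thus $\gamma=2$ in all cases. Then $a$ is an integer with $k-1\leq a<k$, and the initial form of $g$ is
\[ A\sum_{i<k/2}\binom{k-1-i}{i}(-rs)^iz^{k-1-2i}=A\,(rs)^{(k-1)/2}\,U_{k-1}\big(z/\sqrt{rs}\big). \]
Dividing by $\sqrt{\varphi'}$ proves the lemma.
\end{pf}

\begin{pf}[Proof of Proposition \ref{restriction}]
Let $Z_c$ be the set of special points with $\gamma=2$ and $\wt(t)=0$. Let $p\in Z_c$, put $T=z/\sqrt{rs}$, and let $f\in\cD_{10\delta}$ have level $k$. We claim that $\wt(f)\geq0$ and that the weight zero part $r_p(f)$ is a multiple of $U_{k-1}(T)$. For $k\geq2$ this follows from Lemma~\ref{local}. For $k=1$ we apply the lemma to the components of $tf\in\cD_{11\delta}$, which have the same level as $t$ by Proposition~\ref{algebra}. This proves (a) and (b).

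For (c), let $h$ be a polynomial in eigenfunctions such that $h\omega_\tau$ is holomorphic. The bilinear relation for differentials of the second kind, applied to each power of $s$, gives
\[ I(h)=-\int_X\dd y\wedge h\omega_\tau=\pm2\pi i\sum_{p\ {\rm special}}\Res_p\ \zeta\,\hat h\,(1+s\zeta')\,\dd w. \]
The function $\zeta\hat h(1+s\zeta')$ has weight at least $1-\gamma+\wt(h)$. Hence the constant term of $I(h)$ vanishes if $\wt(h)>\gamma-2$ at all special points.

Suppose that $f\in\cD_{8\delta}$ is annihilated by all $r_p$. Take $h=t^2ff'$ with $f'\in\cD_{10\delta}$. On $Z_c$ we have $\wt(h)>0$. At any other special point, Lemma~\ref{local} gives $\wt(t)\geq\gamma/2-\delta$. It also shows that elements of $\cD_d$ have weight at least $-d$ for $d\leq10\delta$, the case of level one being Lemma~\ref{basic}(a). So $\wt(h)\geq\gamma-20\delta>\gamma-2$ there. Since $t^2f\in\cD_{10\delta}$, the integral $I(h)$ is constant by \eqref{orth}, and hence zero. As $f'$ was arbitrary, $t^2f=0$.
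\end{pf}

\section{A Chebyshev coordinate}\label{coordinate}

We now show that the local variable $T^2$ of \S\ref{zeros} comes from a global function.

\begin{Thm}\label{pure}
There is a non-constant eigenfunction $v$ of defect at most $2\delta$ with the following properties.
\begin{itemize}
\item[(a)] The functions $S$ and $Q$ attached to $v$ satisfy $S\neq0$ and $2Q=S\,(3-v)(1+v)$.
\item[(b)] The function $v$ is not identically equal to $3$ on any section $\Sigma_P$.
\end{itemize}
\end{Thm}

Define polynomials $V_j$ by $V_j(T^2)=U_{2j}(T)$. They satisfy
\[ V_0=1,\quad V_1(\Theta)=\Theta-1,\quad V_{j+1}+V_{j-1}=(\Theta-2)V_j,\quad U_{k-1}(T)^2=\sum_{j<k}V_j(T^2). \]
Let $0\neq f\in\cD_{2\delta}$ have level $k$ at $c$. Put $f^{(j)}=\pi^c_{2j+1}(f^2)$ for $0\leq j<k$. If $r_p(f)=\beta_pU_{k-1}$, then $r_p(f^{(j)})=\beta_p^2V_j(T^2)$. In particular, $f^{(j)}\neq0$. We define the meromorphic function
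\[ \Theta_c=1+t^{(1)}/t^{(0)}. \]
The identities $t^{(0)}f^{(1)}=t^{(1)}f^{(0)}$ and $t^{(0)}(f^{(j+1)}+f^{(j-1)})=(t^{(1)}-t^{(0)})f^{(j)}$ hold after applying any $r_p$. By Proposition~\ref{restriction}(c) they hold in $\cD_{6\delta}$. Therefore
\begin{equation}\label{components}
f^{(j)}=V_j(\Theta_c)\,f^{(0)}\qquad(0\leq j<k).
\end{equation}

Let $c'$ be another point of the divisor of $t$. We say that $\Theta_c$ is {\em flat at $c'$} if, for $A,B\in\cD_{2\delta}$, the equation $B=\Theta_cA$ implies $\pi^{c'}_iB=\Theta_c\,\pi^{c'}_iA$ for all $i$.

\begin{Lemma}\label{flat}
If some nonzero $f\in\cD_{2\delta}$ has level $k\geq3$ at $c$ and level $l<k$ at $c'$, then $\Theta_c$ is flat at $c'$.
\end{Lemma}
\begin{pf}
By \eqref{components} we have
\[ f^{(0)}(f^{(j+1)}+f^{(j-1)})=(f^{(1)}-f^{(0)})f^{(j)}\qquad(1\leq j\leq k-2) \]
in $\cD_{8\delta}$. Let $p\in Z_{c'}$. If $r_p(f^{(0)})=0$, the case $j=1$ shows that $r_p(f^{(1)})=0$. Otherwise $r_p(f^{(j)})=V_j(\theta_p)r_p(f^{(0)})$ for some $\theta_p\in\CC(T)$. These $k$ polynomials lie in the span of $U_0,U_2,\dots,U_{2l-2}$, so they are linearly dependent. Hence $\theta_p$ is constant.

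Now suppose that $B=\Theta_cA$, that is, $f^{(0)}B=(f^{(0)}+f^{(1)})A$. If $r_p(f^{(0)})\neq0$, then $r_p(B)=\theta_pr_p(A)$. Since $\theta_p$ is constant, the same holds for each level component at $c'$. Thus every $r_p$ annihilates $f^{(0)}\pi^{c'}_iB-(f^{(0)}+f^{(1)})\pi^{c'}_iA$, and this element is zero.
\end{pf}

We say that $c'$ is {\em linked} to $c$ if every eigenfunction occurring in $t^2$ has the same level at $c$ and at $c'$.

\begin{Lemma}\label{dichotomy}
If $c'$ is not linked to $c$, then $\Theta_c$ is flat at $c'$.
\end{Lemma}
\begin{pf}
All levels in $t^2$ are odd. If some component has larger level at $c$ than at $c'$, Lemma~\ref{flat} applies. Otherwise some component has larger level at $c'$, and $\Theta_{c'}$ is flat at $c$. Let $k'$ be the level of $t$ at $c'$, and put $h=\pi^{c'}_1(t^2)$. By \eqref{components}, the functions $\Theta_{c'}^jh$ lie in $\cD_{2\delta}$ for $j<k'$. Flatness gives
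\[ 0\neq\pi^c_3(t^2)=\sum_{j<k'}V_j(\Theta_{c'})\,\pi^c_3h. \]
So $\pi^c_3h$ is nonzero. It has level $3$ at $c$ and level $1$ at $c'$, and Lemma~\ref{flat} applies again.
\end{pf}

\begin{pf}[Proof of Theorem \ref{pure}]
Let $E$ be the sum of the points linked to $c$, including $c$. Let $\Pi$ be the product of the projections $\pi^{c'}_1$ over the other points of the divisor of $t$. Then $\Pi t^{(0)}$ is the component of $t^2$ with divisor zero, which is the constant $I(t^2)=1$. Applying Lemma~\ref{dichotomy} to each factor of $\Pi$, we find
\[ v:=\Pi t^{(1)}=(\Theta_c-1)\,\Pi t^{(0)}=\Theta_c-1. \]
This is a nonzero eigenfunction with divisor $2E$ and defect at most $2\delta$. Its Schwarzian has poles on $E$, so $S\neq0$.

If $c'$ is linked to $c$, the $t^{(j)}$ are also the level components of $t^2$ at $c'$. From $t^{(0)}v=t^{(1)}$ we get $r_p(v)=T^2-1$ for all $p\in Z_{c'}$. Propositions~\ref{algebra} and \ref{restriction} now show that
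\[ V_2(\Theta_c)=v^2-v-1\quad\text{and}\quad V_3(\Theta_c)=v^3-2v^2-v+1 \]
are eigenfunctions with divisors $4E$ and $6E$. By Proposition~\ref{diffusion},
\begin{align*}
2Q-Sv(2v-1)&=-S_{4E}\,(v^2-v-1),\\
(6v-4)Q-Sv(3v^2-4v-1)&=-S_{6E}\,(v^3-2v^2-v+1).
\end{align*}
We eliminate $Q$ and compare the coefficients of $1$ and $v^3$. This gives $S_{6E}=2S_{4E}$ and $S_{4E}=3S$. The first equation becomes (a).

Suppose that $v=3$ on $\Sigma_P$. For $f=v$ we then have $g_0(P)=0$ and $g_1(P)\neq0$. Since $g_1=-(\zeta g_0)'$ by \eqref{lagrange}, the point $P$ is special. As $\wt(v)\leq0$, Lemma~\ref{local} applies with $\mu=0$. The initial form of $v$ is therefore $-3U_2$. Hence that of $v^2-v-1$ is $9U_4+12U_2+8$. This contradicts Lemma~\ref{local} for $v^2-v-1$, and proves (b).
\end{pf}

\section{Degeneration at a cusp}\label{cusp}

\begin{Thm}\label{main}
Suppose that $(X,\omega)$ generates a split Teichm\"uller curve with a conjugate exponent at least $39/40$. Then $(X,\omega)$ is a translation cover of a surface generating one of the curves $C(m,n)$.
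\end{Thm}

We first turn Theorem~\ref{pure}(a) into a linear equation, by regarding $z$ as a function of $(v,\tau)$. By \eqref{dbar} we have $F_{\tau\tau}+SF=z_\tau^2/z_v-Qz_v$. The $v$-derivative of the left side is $z_v(v_{\tau\tau}+Sv)$, and $z_vv_{\tau\tau}=(z_\tau^2/z_v)_v-z_{\tau\tau}$. Hence $z_{\tau\tau}=(Qz_v)_v+Svz_v$. We put
\[ v=T^2-1,\qquad T=2\cos\vt,\qquad\sigma=S/8,\qquad\omega_\tau=\rho\,\dd T, \]
and obtain
\begin{align}
z_{\tau\tau}&=\sigma\,(z_{\vt\vt}-2\cot\vt\;z_\vt),\label{wavez}\\
\rho_{\tau\tau}&=\sigma\,(\rho_{\vt\vt}+\rho).\label{wave}
\end{align}
The local inverses of $v$ define finitely many {\em branches} $\rho(\vt,\tau)$. They are permuted by analytic continuation and, up to sign, by $\vt\mapsto\vt+\pi$. Let $\cV$ be their span.

We may suppose that $\infty$ is a cusp, with local parameter $q$. Then $\sigma$ is a nonzero holomorphic function of $q$ which vanishes at $q=0$. We put $\psi=\int_{i\infty}^\tau\sqrt\sigma\,\dd\tau$. Then $q$ is a Puiseux series in $\psi$, and the characteristics of \eqref{wave} are the curves $\vt=\xi\pm\psi$ with $\xi\in\CC$. From now on $\im\tau$ is large.

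\begin{Lemma}\label{branches}
\begin{itemize}
\item[(a)] Every branch is holomorphic, nonzero and even at $\vt=0$.
\item[(b)] The singularities of the branches, and their zeros outside $\pi/2+\pi\ZZ$, lie on finitely many characteristics modulo $\pi$. The exponents of $\rho$ along these are greater than $-1$.
\item[(c)] Every branch is $O(|T|^{-41})$ as $T\to\infty$.
\end{itemize}
\end{Lemma}
\begin{pf}
Consider a curve $\vt=\vt_0(\tau)$, and let $p(\tau)\in X_\tau$ be the corresponding point on a branch. Expand
\[ z=z_0(\tau)+\sum_{\beta>0}z_\beta(\tau)(\vt-\vt_0)^\beta. \]
If $\vt_0=0$, then $p\notin\Sigma$ by Theorem~\ref{pure}(b). So the least exponent is $\beta=2/e$, where $e$ is the ramification index of $v$ at $p$. The right side of \eqref{wavez} begins with $\sigma\beta(\beta-3)z_\beta\vt^{\beta-2}$, while the left side is bounded. Hence $e=1$. This proves (a).

Let $\vt_0\notin\pi\ZZ$. If some $\beta$ is not an integer, take the least such. The terms of order $\beta-2$ in \eqref{wavez} give $(\vt_0')^2=\sigma$. Suppose instead that all $\beta$ are integers, that $\rho$ vanishes on the curve and that $\vt_0\notin\frac\pi2\ZZ$. Then $p\in\Sigma$, and $z_0=0$ in the chart at $p$. The same comparison for the least $\beta\geq2$ gives $(\vt_0')^2=\sigma$. Finiteness holds because $\rho$ is algebraic. This proves (b).

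At a pole, $T$ is a constant times $z^{-\beta}$ to leading order, with $0<\beta\leq\delta$. So $\rho=O(|T|^{-1-1/\delta})$, which proves (c).
\end{pf}

Fix $\xi\in\CC$ and put $u=\vt-\xi$. Let $\rho\neq0$ be a linear combination of branches, possibly composed with maps $\vt\mapsto\pm\vt+{\rm const}$. It solves \eqref{wave}. We expand it as a Puiseux series in $\psi$ with $u/\psi$ fixed. The first term $\psi^\kappa h(u/\psi)$ is its {\em leading form} at $\xi$. The function $h$ is algebraic, and taking leading forms commutes with continuation in $u/\psi\in\CC\smallsetminus\{\pm1\}$.

\begin{Lemma}\label{leading}
The number $\kappa$ is an integer, and $\kappa\geq-1$. The leading form is a multiple of
\[ (u^2-\psi^2)^{-1/2}\quad\text{if }\kappa=-1,\qquad
\sum_{0\leq j\leq\kappa/2}\frac{\kappa!}{4^j\,j!^2\,(\kappa-2j)!}\,u^{\kappa-2j}\psi^{2j}\quad\text{if }\kappa\geq0. \]
\end{Lemma}
\begin{pf}
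We have $\sigma=(\psi')^2$ and $\psi\psi''/(\psi')^2\to1$. So the leading form $\eta$ solves the Euler--Poisson--Darboux equation $\eta_{\psi\psi}+\eta_\psi/\psi=\eta_{uu}$. For $u^{-\kappa}\eta$ this is the hypergeometric equation in $\psi^2/u^2$ with parameters $(-\kappa/2,(1-\kappa)/2;1)$. Its only solution without a logarithm at $0$ is the hypergeometric series, up to a factor. If $\kappa\notin\ZZ$, the equation is irreducible, so this series is not algebraic. Hence $\kappa\in\ZZ$.

For $\kappa\geq0$ we obtain the stated polynomial. For $\kappa<0$ we obtain a multiple of $\partial_u^{-\kappa-1}(u^2-\psi^2)^{-1/2}$. By Lemma~\ref{branches}(b), all determinations of $(u^2-\psi^2)\rho$ vanish at $u=\pm\psi$. This property passes to the leading form, since the elementary symmetric functions of the rescaled determinations are holomorphic on $|u/\psi|\leq2$ and converge on the boundary. Hence $\kappa\geq-1$.
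\end{pf}

The local monodromy group of $\cV$ near $\xi$ is finite and preserves the filtration by $\kappa$. The loops around $\xi+\psi$ and $\xi-\psi$ both act by $-1$ on the graded piece $\kappa=-1$, and trivially on the others. They therefore act by one and the same element $s_\xi$, which is the identity or a reflection. The elements with $\kappa\geq0$ are invariant, hence holomorphic near $\xi$. Let $\cP$ be the set of $\xi$ with $s_\xi\neq1$. It is $\pi$-periodic and finite modulo $\pi$.

Since $s_\xi^2=1$, the elements of $\cV$ are single-valued outside small discs around $\cP$. There we expand $\rho=\psi^\alpha\rho_0(\vt)+\cdots$, and \eqref{wave} forces $\alpha^2=0$. So the limit $\rho\mapsto\rho_0$ is injective, and we identify $\cV$ with a space of periodic meromorphic functions on $\CC$. By Lemma~\ref{leading}, $\rho_0$ has order $\kappa$ at $\xi$. Thus its poles are simple and lie in $\cP$. By Lemma~\ref{branches}(c) and the maximum principle, $\rho_0=O(e^{-41|\im\vt|})$.

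\begin{Prop}\label{limit}
There are integers $m\geq41$ and $n\geq2$ such that $\cP\subset\frac\pi m\ZZ$ and the limit of every branch has the form
\begin{equation}\label{rho0}
\rho_0=K\,\frac{\sin(a\vt+\eta_0)}{\sin m\vt},\qquad a=\frac mn,\quad\eta_0\in\frac\pi n\ZZ,\quad K\in\CC^*.
\end{equation}
For $\xi\in\frac\pi m\ZZ$, the map $s_\xi$ replaces $\eta_0$ by $-\eta_0-2a\xi$ and does not change $K$.
\end{Prop}
\begin{pf}
For $\xi\in\cP$ write $s_\xi\rho=\rho-\Res_\xi(\rho_0)\,R_\xi$, where $R_\xi$ is anti-invariant and has residue $2$ at $\xi$. An element fixed by all $s_\xi$ has an entire limit which decays, so it is zero. Since the $s_\xi$ generate a finite group, the $R_\xi$ span $\cV$. The solutions
\[ R_\xi(\xi+u)-R_{\xi'}(\xi'+u)\quad\text{and}\quad R_\xi(\xi+u)+R_\xi(\xi-u) \]
change sign around $u=\psi$, and their terms with $\kappa=-1$ cancel. By Lemma~\ref{leading} they vanish. Hence $R_\xi(\vt)=R(\vt-\xi)$ for a single odd function $R$. From now on we work with the limits.

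By Lemma~\ref{branches}(a), continuation along a segment through $0$ gives $\rho(-\vt)=(s_0\rho)(\vt)$ for all $\rho\in\cV$. For $\rho=R_\xi$ this reads
\begin{equation}\label{dalembert}
R(\vt+\xi)+R(\vt-\xi)=\Res_\xi(R)\,R(\vt)\qquad(\xi\in\cP).
\end{equation}
Translation by a pole of $R$ preserves $\cP$. As $\cP$ is finite modulo $\pi$, the poles of $R$ generate a group $\ell\ZZ$ with $\ell>0$. If $\xi\in\cP\smallsetminus\ell\ZZ$, then \eqref{dalembert} gives $R(\vt+2\xi)=-R(\vt)$, so $2\xi\in\ell\ZZ$. Thus either $\cP=\ell\ZZ$, or $\frac\ell2\in\cP\subset\frac\ell2\ZZ$. In both cases there is an integer $m$ with $\frac\pi m\in\cP\subset\frac\pi m\ZZ$.

For $\rho\in\cV$, the function $\rho_0\sin m\vt$ is entire and periodic. By the growth estimate it is a finite sum of exponentials $e^{i\beta\vt}$ with $|\beta|\leq m-41$. Equation \eqref{dalembert} for $\xi=\pi/m$ holds for all translates of $R$, hence on $\cV$, and it determines $\cos(\beta\pi/m)$. So there is a number $0\leq a<m$ such that
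\[ \rho_0=\frac{Ae^{ia\vt}+Be^{-ia\vt}}{\sin m\vt},\qquad R=2m\,\frac{\cos a\vt}{\sin m\vt}. \]
If $a=0$, these formulas remain valid with $(2m,m)$ in place of $(m,a)$. We may therefore suppose that $a>0$. In any case $\cP$ contains a point $\xi_1$ with $2\xi_1\notin\pi\ZZ$.

Now let $\rho$ be a branch. A multiple of a small circle around $\xi$ lifts to a closed curve on $X$. The period of $\omega_\tau$ along it is a real affine function of $\tau$, and it is bounded. Hence all residues of $\rho_0\,\dd T$ are purely imaginary. If $AB=0$, the residues at $\pi/m$ and $2\pi/m$ would have a non-real ratio. So the numerator of $\rho_0$ is $K\sin(a\vt+\eta_0)$ for some $\eta_0\in\CC$. The formula for $R$ gives the stated action of $s_\xi$. This action reflects the zeros of the numerator in $\xi$.

Suppose that $\rho_0$ vanishes at some $\xi\notin\pi/2+\pi\ZZ$. Then $\rho$ is holomorphic near $\xi$ and has zeros there. By Lemma~\ref{branches}(b) they lie on $u=\pm\psi$. This is impossible, because the polynomials in Lemma~\ref{leading} do not vanish there. So the zeros of the numerator lie in $\frac\pi m\ZZ\cup(\frac\pi2+\pi\ZZ)$. The same holds for the branch $s_{\xi_1}\rho$. Since $2\xi_1\notin\pi\ZZ$, they all lie in $\frac\pi m\ZZ$. It follows that $n=m/a$ is an integer and that $\eta_0\in\frac\pi n\ZZ$.
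\end{pf}

We write $\Ch_m(2\cos\vt)=2\cos m\vt$. For $n=2$, the equation that we now derive goes back to Lochak (\cite{Lo05}).

\begin{pf}[Proof of Theorem \ref{main}]
Take a branch as in \eqref{rho0}, and put $\varepsilon=\cos n\eta_0=\pm1$. Define $\eta(\vt,\tau)$ by
\[ \cos m\psi\,\cos n\eta=\varepsilon\cos m\vt,\qquad\eta\to a\vt+\eta_0\quad\text{as }\psi\to0. \]
We claim that $h=\rho\,\sin n\eta/\sin\eta$ does not depend on $\vt$.

The function $\eta$ branches only at $\xi\pm\psi$ with $\xi\in\frac\pi m\ZZ$, where its monodromy is $\eta\mapsto2(a\xi+\eta_0)-\eta$. By Proposition~\ref{limit}, every determination of $h$ therefore tends to $\varepsilon K$ as $\psi\to0$. The branch $\rho$ is singular at $\xi\pm\psi$ only if $\sin(a\xi+\eta_0)\neq0$. Its exponents there are at least $-1/2$, and $\sin n\eta/\sin\eta$ vanishes to order $1/2$. So $h$ is locally bounded.

On the half-planes $|\im\vt|\geq1$, each determination of $h$ is periodic and has neither zeros nor singularities. For small $\psi$ its winding number along the boundary is zero, so it is bounded at infinity. Thus $h$ is a bounded algebraic function of $e^{i\vt}$. This proves the claim.

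Put $W=2\cos\eta$. We have shown that $(X_\tau,\omega_\tau)$ has, up to scaling, a common translation cover with the curve $\Ch_m(T)=\varepsilon\cos(m\psi)\Ch_n(W)$ and the form $\dd T/\Ch_n'(W)$. After rescaling $T$, this is a member of the family
\[ Y_b:\quad b^m\Ch_m(T/b)=\Ch_n(W),\qquad\omega_b=\dd T/\Ch_n'(W), \]
with $b^{-m}=\varepsilon\cos m\psi$. For $b^{2m}\neq1$, including $b=0$, the affine curve is smooth, and its weighted leading part $T^m-W^n$ does not depend on $b$. We obtain a family of smooth connected projective curves with holomorphic forms.

Since the trace field is not $\mathbb Q$, the surface $X$ and all its translation covers have a unique primitive quotient $X^0$, which is a Veech surface of genus at least two (\cite{Mo06b}, Theorem~2.6). So $Y_b$ covers a surface in the orbit ${\rm GL}_2^+(\RR)\cdot X^0$ for an open set of $b$. This condition on $b$ is Zariski closed. Indeed, the orbit is algebraic and closed, and the scheme of non-constant maps between smooth curves of genus at least two is finite over the base. The condition therefore holds for
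\[ Y_0:\quad T^m=\Ch_n(W),\qquad\omega_0=\dd W/(mT^{m-1}). \]
Put $u=2-W^2$, and put $y=T$ if $n$ is odd and $y=TW$ if $n$ is even. Up to constants, these functions satisfy the equations in \cite{Ho13}, Proposition~17, for the primitive surface of type $(n,m)$, and the form given there pulls back to $\omega_0$. That surface generates $C(m,n)$ (\cite{Wr13}, Theorem~1.4). By uniqueness of the primitive quotient of $Y_0$, it lies in the orbit of $X^0$.
\end{pf}

\section{Triangle groups and algebraic primitivity}

\begin{Lemma}\label{arith}
For all but finitely many pairs $2\leq m\leq n<\infty$, every Teichm\"uller curve with group commensurable to $\Delta(m,n,\infty)$ has a conjugate exponent at least $39/40$.
\end{Lemma}
\begin{pf}
Let $j$ be prime to $2mn$. Suppose that $j\equiv k\bmod2m$ and $j\equiv l\bmod2n$, where $k,l\geq1$ and $k/m+l/n<1$. The automorphism $e^{i\pi/mn}\mapsto e^{ij\pi/mn}$ takes the uniformizing representation to the monodromy of the triangle with angles $(k\pi/m,l\pi/n,0)$ (\cite{CW90}). Its Lyapunov exponent is unchanged on subgroups of finite index. By \cite{BM10}, Proposition~3.4, its defect is
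\[ \frac{(k-1)/m+(l-1)/n}{1-1/m-1/n}\leq6\Big(\frac{k-1}m+\frac{l-1}n\Big). \]
If $m\geq(\log n)^2$, let $j=k=l$ be the least prime not dividing $2mn$. It is $O(\log n)$. If $m<(\log n)^2$, let $\nu$ be the number of primes dividing $n$. By inclusion-exclusion, $1+2mi$ is prime to $n$ for some $1\leq i\leq1+2^\nu n/\phi(n)$. We take $k=1$ and $j=l=1+2mi=n^{o(1)}$. In both cases the defect is positive and tends to zero as $n\to\infty$.
\end{pf}

\begin{Cor}\label{triangle}
For all but finitely many pairs $2\leq m\leq n<\infty$ the following holds.
\begin{itemize}
\item[(a)] Suppose that $(X,\omega)$ generates a split Teichm\"uller curve with group commensurable to $\Delta(m,n,\infty)$. Then it covers a surface generating some $C(m',n')$. If $3\leq m<n$, this curve is $C(m,n)$.
\item[(b)] For $m<n$, the group $\Delta(m,n,\infty)$ is the projective affine group of a split Teichm\"uller curve if and only if $m$ and $n$ are not both even.
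\end{itemize}
\end{Cor}
\begin{pf}
The first statement follows from Lemma~\ref{arith} and Theorem~\ref{main}. The commensurability class is non-arithmetic, so it has a unique maximal element (\cite{Ma91}). By \cite{Si72}, this is $\Delta(m',n',\infty)$ if $m'\neq n'$, and $\Delta(2,n',\infty)$ if $m'=n'$. This proves (a).

If $m$ and $n$ are not both even, $C(m,n)$ is split and has group $\Delta(m,n,\infty)$. Suppose that they are both even. The case $m=2$ is excluded by \cite{Ho13}, Theorem~2. Otherwise the group of $X$ is contained in that of $C(m,n)$, by (a) and \cite{Mo06b}, Theorem~2.6. The latter has twice the covolume of $\Delta(m,n,\infty)$ (\cite{Wr13}, Corollary~1.5).
\end{pf}

\begin{Cor}\label{algprim}
Let $C$ be an algebraically primitive Teichm\"uller curve of genus $g\geq2$ with $\lambda_2\geq39/40$. Then $C$ is Veech's curve $C(2,n)$, where $n$ is a prime, twice a prime or a power of two.
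\end{Cor}
\begin{pf}
The curve is split by Example~\ref{examples}, and $\lambda_2$ is a conjugate exponent. Since $C$ is primitive, Theorem~\ref{main} shows that $C=C(m,n)$. The algebraically primitive members of this family are listed in \cite{Wr13}, Theorem~1.7.
\end{pf}

\end{document}
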